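\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\DeclareMathOperator{\ord}{ord}

\title{Long zero-sumfree sequences and double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B.~Girard's sharp bound for the cross number of a
long zero-sumfree sequence in a finite Abelian group of rank two. The bound
comes from counting in two ways the pairs formed by a term of the sequence
and an integer which annihilates it. The proof uses neither integer
programming nor any structure theorem, and its only outside ingredient is
Chevalley's theorem. It also yields a stronger form of Girard's lower bound
for the number of terms with maximal order.
\end{abstract}

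\maketitle

\section{Introduction}\label{intro}

Throughout, $G$ stands for an additive finite Abelian group, $C_n$ for a
cyclic group with $n$ elements, and $p$ for a prime. We write $\nu_p(n)$ for
the exponent of $p$ in a positive integer $n$, and $\omega(n)$ for the number
of distinct primes dividing $n$.

\medskip
A \emph{sequence} in $G$ is a finite list $S=(g_1,\dots,g_\ell)$ of elements
of $G$, called its \emph{terms}, and $|S|=\ell$ is its \emph{length}. Terms
are always counted with multiplicity, and subsequences are \emph{disjoint}
when their sets of indices are. If no non-empty subsequence has sum $0$, then
$S$ is called \emph{zero-sumfree}. The greatest length of such a sequence in
$G$ is written $\mathsf d(G)$. The \emph{cross number} of $S$, a notion due
to U.~Krause \cite{Krause}, is
$$\mathsf k(S)=\sum_{i=1}^{\ell}\frac1{\ord(g_i)}.$$

The following classical fact (see \cite{OlsonI}) is the only one on which our
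proofs depend.

\begin{theorem}\label{chevalley}
A sequence of more than $r(p-1)$ terms in $C_p^r$ has a non-empty subsequence
with sum $0$.
\end{theorem}

It is immediate from Chevalley's theorem \cite{Chevalley}, which says that
polynomials over $\mathbb F_p$ without constant term have a non-trivial
common zero if the number of variables exceeds the sum of their degrees.
Indeed, apply this to the $r$ coordinates of $\sum_i x_i^{p-1}g_i$, and keep
the terms $g_i$ for which $x_i\neq0$.

\medskip
In \cite{Girard}, B.~Girard conjectured that a zero-sumfree sequence of
length at least $\sum_i(n_i-1)$ in $C_{n_1}\oplus\dots\oplus C_{n_r}$, where
$1<n_1\mid\dots\mid n_r$, has cross number at most $\sum_i(n_i-1)/n_i$.
G.~Wang has recently shown that this fails in every rank $r\geq6$ (see
\cite{Wang}, Theorem 5.1). The main theorem of \cite{Girard} is that it holds
in rank two, that is, for the groups $C_m\oplus C_{mn}$. We know of two
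proofs of this theorem.

\medskip
The original one starts from three earlier results: J.~Olson's formula
$\mathsf d(C_m\oplus C_{mn})=m+mn-2$ (see \cite{OlsonII}), the result of
W.~Gao and A.~Geroldinger that $m$ divides the order of each term of a
zero-sumfree sequence of this length (see \cite{GaoGero}, or
\cite{GeroKoch}, Proposition 5.8.4), and the evaluation in \cite{Girard09} of
certain constants $\mathsf D_{(d',d)}(G)$. These give linear constraints on
the numbers of terms of each order. The resulting integer program on the
divisors of $n$ is solved by an induction involving minimal set covers (see
\cite{Girard}, Lemmas 5.2 and 5.3), and a case distinction ends the proof.

\medskip
The second proof, pointed out in \cite{Girard} and \cite{GLP}, reads the
inequality off W.~Schmid's classification \cite{Schmid} of the longest
minimal zero-sum sequences in rank two. This classification lies much deeper.
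It requires Property B, which was established by C.~Reiher \cite{Reiher} for
primes, the reduction to primes being due to W.~Gao, A.~Geroldinger and
D.~Grynkiewicz \cite{GGG}.

\section{Results and plan of the paper}\label{results}

In what follows, $m$ and $n$ are arbitrary positive integers. Our purpose is
to give a simpler proof of Theorem 2.4 in \cite{Girard}, which reads as
follows.

\begin{theorem}[Girard]\label{main}
If $S$ is a zero-sumfree sequence of at least $m+mn-2$ terms in
$C_m\oplus C_{mn}$, then
$$\mathsf k(S)\leq\frac{m-1}{m}+\frac{mn-1}{mn}<2.$$
\end{theorem}

The same approach gives the next statement, whose last sentence is
Theorem 2.5 in \cite{Girard}.

\begin{theorem}\label{mainbis}
Under the same hypothesis, at most $\omega(n)(m-1)$ terms of $S$ have order
less than $mn$. Hence the number of terms of order $mn$ is at least $mn-1$
when $\omega(n)\leq1$, and at least
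$\left\lceil\frac45mn+\frac{n-5}{5}\right\rceil$ otherwise.
\end{theorem}

For an integer $j$, let $N_j$ be the number of terms $g$ of $S$ such that
$jg=0$. Both theorems will follow in a few lines from the bounds below.

\begin{proposition}\label{bounds}
Under the same hypothesis, $|S|=m+mn-2$, and for $0<j<mn$ we have:
\begin{itemize}
\item[$(i)$] $N_j=0$ if $m\nmid j$,
\item[$(ii)$] $N_j\leq m-1$ if $m\mid j$.
\end{itemize}
\end{proposition}

The content of this proposition is known. The value of $|S|$ is Olson's,
$(i)$ rephrases the result of Gao and Geroldinger, and $(ii)$ rephrases
Lemma 5.1 in \cite{Girard}. We prove all three from one inequality, obtained
by Olson's method. Our main point is that \emph{the sum of these bounds over
$j$ is exactly Theorem \ref{main}}, so that no optimization problem remains
to be solved. We have not met this observation in the literature.

\medskip
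Section \ref{method} contains the counting identity and the inequality just
mentioned. Proposition \ref{bounds} is proved in Section \ref{ranktwo}, and
the two theorems in Section \ref{proofs}. Section \ref{remark} deals with
cases of equality.

\section{Outline of the method}\label{method}

Let $e$ be a positive integer with $eG=\{0\}$. An element $g\in G$ is
annihilated by exactly $e/\ord(g)$ of the integers $0,1,\dots,e-1$. Summing
over the terms of a sequence $S$, we get
\begin{equation}\label{count}
e\,\mathsf k(S)=\sum_{j=0}^{e-1}N_j.
\end{equation}

Each $N_j$ counts the terms of $S$ lying in a subgroup. Given a subgroup $H$
of $G$, let $S_H$ be the subsequence formed by the terms of $S$ in $H$. The
next lemma says that each such term lowers by $p-1$ the usual inductive bound
for $|S|$. Its proof is the extraction argument of \cite{OlsonII} (see also
\cite{HalterKoch}), with the terms in $H$ set aside beforehand, as in
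Lemma 4.1 of \cite{Girard}.

\begin{lem}\label{key}
Suppose that $G/H\simeq C_p^r$, where $r\in\{1,2\}$. Then every zero-sumfree
sequence $S$ in $G$ satisfies
$$|S|+(p-1)|S_H|\leq p\,\mathsf d(H)+r(p-1).$$
\end{lem}

\begin{proof}
Call \emph{block} a non-empty subsequence whose sum lies in $H$. By Theorem
\ref{chevalley}, any $r(p-1)+1$ terms contain a block.

Moreover, any $r(p-1)+p$ terms contain a block of length at most $p$. For
$r=1$ this is clear, as any $p$ terms contain a block. For $r=2$, apply
Theorem \ref{chevalley} to the $3p-2$ elements $(g+H,1)$ of
$(G/H)\oplus\mathbb Z/p\mathbb Z\simeq C_p^3$. This gives a block of length
$p$ or $2p$. A block of length $2p$ splits into two blocks, since any $2p-1$
of its terms contain one, and the shorter of the two has length at most $p$.

Removing $k$ such short blocks in turn, and then one more block, we see that
for every $k\geq0$, a sequence of more than $r(p-1)+kp$ terms contains $k+1$
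disjoint blocks.

Take $k=\mathsf d(H)-|S_H|$, which is non-negative because $S_H$ is
zero-sumfree. The terms of $S$ outside $H$ cannot contain $k+1$ disjoint
blocks, for the sums of these blocks, together with the terms of $S_H$, would
form a zero-sumfree sequence of length $\mathsf d(H)+1$ in $H$. Therefore
$|S|-|S_H|\leq r(p-1)+kp$, which is the stated inequality.
\end{proof}

\section{Terms annihilated by an integer in $G\simeq C_m\oplus C_{mn}$}
\label{ranktwo}

We write the elements of $G$ as pairs $(a,b)$ of integers, taken modulo $m$
and $mn$ respectively.

\begin{proof}[Proof of Proposition \ref{bounds}]
We first show, by induction on $m$, that $\mathsf d(G)\leq m+mn-2$. For
$m=1$, this holds because the non-empty initial segments of a zero-sumfree
sequence have distinct non-zero sums. For $m>1$, let $p$ be any prime
dividing $m$. Then $pG\simeq C_{m/p}\oplus C_{mn/p}$ and $G/pG\simeq C_p^2$.
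By Lemma \ref{key} and the induction hypothesis, every zero-sumfree sequence
$T$ in $G$ satisfies
$$|T|+(p-1)|T_{pG}|\leq p\left(\frac mp+\frac{mn}p-2\right)+2(p-1)=m+mn-2.$$
This completes the induction, so that $|S|=m+mn-2$. Taking $T=S$, we also
learn that \emph{$S$ has no term in $pG$, for any prime $p$ dividing $m$}.

\medskip
$(i)$ As $m\nmid j$, there is a prime $p$ with $\nu_p(j)<\nu_p(m)$. If
$j(a,b)=0$, then $m$ divides $ja$ and $jb$, so $p$ divides $a$ and $b$, and
$(a,b)\in pG$. Hence $N_j=0$.

\medskip
$(ii)$ Write $j=mk$. As $0<k<n$, there is a prime $p$ with
$\nu_p(k)<\nu_p(n)$. If $j(a,b)=0$, then $n$ divides $kb$, so $(a,b)$ lies in
the subgroup
$$H=\{(a,b)\in G : p\mid b\}\simeq C_m\oplus C_{m(n/p)}.$$
It has index $p$, and $\mathsf d(H)\leq m+mn/p-2$ by the first paragraph.
Lemma \ref{key} now gives
$$(p-1)|S_H|\leq p\left(m+\frac{mn}p-2\right)+(p-1)-(m+mn-2)=(p-1)(m-1).$$
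Hence $N_j\leq|S_H|\leq m-1$.
\end{proof}

\section{Proofs of the two theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We have $N_0=|S|$, and there are $n-1$ multiples of $m$ strictly between $0$
and $mn$. By \eqref{count} and Proposition \ref{bounds},
$$mn\,\mathsf k(S)=\sum_{j=0}^{mn-1}N_j\leq(m+mn-2)+(n-1)(m-1)
=n(m-1)+(mn-1).$$
Dividing by $mn$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainbis}]
By Proposition \ref{bounds} $(i)$, a term of order less than $mn$ has order
$mk$ for a divisor $k<n$ of $n$. It is thus annihilated by $mn/p$ for some
prime $p$ dividing $n$. By Proposition \ref{bounds} $(ii)$, each such prime
accounts for at most $m-1$ terms, which proves the first assertion. The
number of terms of order $mn$ is therefore at least
$$mn-1-(\omega(n)-1)(m-1).$$
If $\omega(n)\leq1$, this integer is at least $mn-1$. Otherwise
$n\geq2\cdot3^{\omega(n)-1}>5(\omega(n)-1)$, and it is at least
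$mn-1-\frac n5(m-1)=\frac45mn+\frac{n-5}5$.
\end{proof}

\section{A concluding remark}\label{remark}

The proof also shows when the bound of Theorem \ref{main} is attained. For
$n=1$ it always is. For $n\geq2$, equality means that $N_{mk}=m-1$ whenever
$0<k<n$. Since $N_m\leq N_{mk}\leq m-1$, this happens if and only if $S$ has
$m-1$ terms of order $m$. An example is the sequence made of $m-1$ copies of
$(1,0)$ and $mn-1$ copies of $(0,1)$.

\medskip
The same sequence attains the bound $\omega(n)(m-1)$ of Theorem
\ref{mainbis} when $\omega(n)=1$. This bound is also attained when $n$ has
exactly two prime divisors $p$ and $q$. Choose integers $x,y$ with $p\mid x$,
$q\mid y$ and $x+y=1$. Take $m-1$ copies of $(1,x)$, $m-1$ copies of $(-1,y)$
and $mn-m$ copies of $(0,1)$, which makes $m+mn-2$ terms. If $u$, $v$ and $w$
copies of these three elements add up to $0$, then $u=v$, and $mn$ divides
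$u+w\leq mn-1$, so that $u=v=w=0$. The sequence is thus zero-sumfree, and
each of its first $2(m-1)$ terms is annihilated by $mn/p$ or by $mn/q$. We
make no claim of optimality for $\omega(n)\geq3$.

\end{document}
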